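\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Path-component spaces in dimension one]{Realizing spaces as path-component spaces of one-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The path components of a space $Y$ form a quotient space $\pi_0(Y)$. Banakh and Brazas proved that each Tychonoff space $X$ arises in this way from a Tychonoff space $Y$ of the same weight, with a perfect quotient map. We show that the map can also be made open and $Y$ at most one-dimensional. For separable metrizable $X$ this places $Y$ in $\R^3$, and the plane does not suffice. We determine how far the hypothesis on $X$ can be relaxed, and we characterize the path-component spaces of separable metrizable, Polish, and compact metrizable spaces. We also answer two questions of Brazas and Fabel by showing that the fundamental group of the Hawaiian earring is not regular in its quotient topology.
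\end{abstract}
\maketitle

\section{Introduction}

Collapsing each path component of a topological space $Y$ to a point produces the \textit{path-component space} $\pi_0(Y)$ and a quotient map $q_Y:Y\to\pi_0(Y)$. When $Y$ is a loop space, the result is the fundamental group with its quotient topology.

Harris \cite{Harris} proved that any space $X$ is homeomorphic to $\pi_0(Y)$ for some paracompact Hausdorff $Y$. Later work asks how small and how well behaved $Y$ can be. Banakh, Vovk, and W\'ojcik \cite{BVW} obtained a complete metric $Y$ for first countable $X$. For Tychonoff $X$, Banakh and Brazas \cite[Theorem 1.1]{BB} obtained a Tychonoff $Y$ with the same weight as $X$ and with $q_Y$ perfect. The path components of their space are cubes $[0,1]^{w(X)}$. Thus it is infinite-dimensional when $X$ is infinite, and it is not metrizable when $w(X)$ is uncountable. Our main result strengthens their theorem.

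\begin{theorem}\label{main}
For each Tychonoff space $X$ there is a Tychonoff space $Y$ with $\pi_0(Y)\cong X$ such that
\[w(Y)=w(X),\qquad \ind Y\leq 1,\qquad q_Y\text{ is open and perfect}.\]
If $X$ is Lindel\"of or metrizable, then also $\dim Y\leq 1$. If $X$ is metrizable, then so is $Y$, and if $X$ is separable metrizable, then $Y$ embeds in $\R^3$.
\end{theorem}

\begin{corollary}\label{maincor}
Each compact metrizable space is homeomorphic to $\pi_0(Y)$ for a compact set $Y\subset\R^3$ with $\dim Y\leq 1$ whose path components form a continuous decomposition.
\end{corollary}

The dimension bound is optimal, since $\pi_0(Y)=Y$ for zero-dimensional $Y$. The space $\R^3$ cannot be replaced by $\R^2$ (Proposition \ref{plane}). As in \cite{BB}, the construction has a functorial version which does not preserve weight (Theorem \ref{functor}), and we show that this loss is unavoidable (Proposition \ref{nofunctor}).

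Open maps which raise dimension have a long history. Wilson \cite{Wilson} constructed monotone open maps of the Menger curve onto all Peano continua. Pasynkov \cite{Pas} showed that a paracompact Hausdorff space of positive dimension is the image of a one-dimensional one under an open perfect map with arcwise connected fibers. Theorem \ref{main} requires in addition that no path joins two different fibers. Its proof does not use these results.

The next theorem gives the exact range of such statements.

\begin{theorem}\label{range}
Let $X$ be a space and $\kappa$ an infinite cardinal. In each row below, a space $Y$ with $\pi_0(Y)\cong X$, $w(Y)\leq\kappa$, and the listed properties exists if and only if $w(X)\leq\kappa$ and $X$ satisfies the listed condition.
\begin{center}
\begin{tabular}{llll}
 & $Y$ & $q_Y$ & condition on $X$\\ \hline
\textup{(1)} & Tychonoff & open & $|X|\leq 2^{\kappa}$\\
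\textup{(2)} & Hausdorff & perfect & Hausdorff\\
\textup{(3)} & Tychonoff & perfect & regular\\
\textup{(4)} & Tychonoff & open and perfect & Tychonoff
\end{tabular}
\end{center}
In \textup{(1)}, \textup{(3)}, and \textup{(4)} one may take $\ind Y\leq 1$.
\end{theorem}

The condition in (1) holds for every $T_0$-space of weight at most $\kappa$.

We then ask which spaces, with no separation axioms assumed, are path-component spaces of members of the classical classes of metric spaces. Becker \cite{Becker} showed that every analytic equivalence relation on the Cantor set is Borel bireducible with the relation of being joined by a path in some compact subset of $\R^3$. We find that the topological analogue holds for Polish subsets of $\R^3$ and fails for compact ones. For a set $\A$ of paths in a space $Z$, let $Z/\A$ be the quotient of $Z$ by the smallest equivalence relation for which each path in $\A$ stays in one class.

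\begin{theorem}\label{classes}
A space $X$ is homeomorphic to the path-component space of
\begin{enumerate}
\item a separable metrizable space if and only if $X$ is a quotient of such a space;
\item a Polish space if and only if $X$ is the quotient of a Polish space by an analytic equivalence relation;
\item a compact metrizable space if and only if $X\cong Z/\A$, where $Z$ is compact metrizable and $\A\subseteq C([0,1],Z)$ is analytic.
\end{enumerate}
In each case the realizing space can be taken in $\R^3$ and of dimension at most one.
\end{theorem}

In (3) one cannot allow arbitrary Borel decompositions into continua (Example \ref{continua}). For compact Hausdorff spaces, the corresponding statement depends on set theory.

\begin{theorem}\label{measurable}
The following are equivalent.
\begin{enumerate}
\item The path-component spaces of compact Hausdorff spaces are exactly the images of compact Hausdorff spaces under quotient maps with path-connected fibers.
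\item There is no uncountable measurable cardinal.
\end{enumerate}
\end{theorem}

As an application, we realize the free topological group on any compact metrizable space as the fundamental group of a compact set of dimension at most two in $\R^4$. We close with a separate result on these groups. Brazas and Fabel \cite[Problem 36]{BF} asked whether the fundamental group of a compact metric space is always normal, and whether that of a Peano continuum is $T_4$ as soon as it is $T_1$. Both questions are repeated in \cite{BB}, and both have a negative answer.

\begin{theorem}\label{earring}
In the quotient topology, the fundamental group of the Hawaiian earring is Hausdorff but not regular. In particular, it is not normal.
\end{theorem}

\section{Path-component spaces of topological graphs}

Throughout, $I=[0,1]$, spaces are nonempty, and maps are continuous. Regular spaces are $T_1$, and a \textit{zero-dimensional} space is a $T_1$-space with a base of clopen sets. We write $\ind$ and $\dim$ for the small inductive and covering dimensions. A map is \textit{perfect} if it is closed, its fibers are compact, and its domain is Hausdorff. We use the basic properties of perfect maps from \cite[Section 3.7]{Eng} freely.

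We say that $q:Y\to X$ \textit{realizes} $X$ if $q$ is a quotient map, its fibers are path connected, and it is constant along every path in $Y$. In that case $q$ induces a homeomorphism $\pi_0(Y)\cong X$ which identifies $q_Y$ with $q$.

Our spaces are built from the following double mapping cylinder. It is a relative of the complete oriented graphs of \cite{BVW}, but here the vertices and edges carry topologies.

\begin{definition}
Given maps $\partial_0,\partial_1:E\to V$, let $\Gamma(V,E)=V\sqcup(E\times(0,1))$. A base for its topology consists of the open subsets of $E\times(0,1)$ and the \textit{stars}
\[U[\varepsilon]=U\cup\big(\partial_0^{-1}(U)\times(0,\varepsilon)\big)\cup\big(\partial_1^{-1}(U)\times(1-\varepsilon,1)\big),\]
where $U\subseteq V$ is open and $0<\varepsilon\leq 1/2$. We write $\langle e,t\rangle=(e,t)$ for $0<t<1$ and $\langle e,j\rangle=\partial_j(e)$ for $j=0,1$.
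\end{definition}

Put $\Gamma=\Gamma(V,E)$. The function $E\times I\to\Gamma$, $(e,t)\mapsto\langle e,t\rangle$, is continuous. The spaces $V$ and $E\times[a,b]$, $0<a\leq b<1$, are closed subspaces of $\Gamma$, and $w(\Gamma)\leq w(V)+w(E)+\aleph_0$.

\begin{lemma}\label{graph}
\begin{enumerate}
\item If $V$ and $E$ are both Hausdorff, compact Hausdorff, metrizable, or Polish, then $\Gamma$ has the same property.
\item If $V$ and $E$ are zero-dimensional, then $\Gamma$ is Tychonoff and $\ind\Gamma\leq 1$.
\item If $\Gamma$ is paracompact Hausdorff, $\dim V\leq 1$, and $\dim E=0$, then $\dim\Gamma\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Disjoint open sets have disjoint stars, and $E\times[a,b]$ misses all stars with small $\varepsilon$. This gives the Hausdorff case. The compact case follows because $\Gamma$ is an image of $V\sqcup(E\times I)$.

Suppose $V$ and $E$ have metrics $d_V$ and $d_E\leq 1$. Describe a point of the closed set $A_0=V\cup(E\times(0,1/2])$ as $(v,e,s)$, where $v=\partial_0(e)$ if $s>0$, and $e$ is ignored if $s=0$. The cone metric
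\[d_V(v,v')+|s-s'|+\min(s,s')\,d_E(e,e')\]
induces the topology of $A_0$, and it is complete if $d_V$ and $d_E$ are. The same holds for $A_1=V\cup(E\times[1/2,1))$. A union of two closed metrizable subspaces is metrizable \cite[4.4.19]{Eng}. If $A_0$ and $A_1$ are Polish, they are $G_\delta$-sets in a completion of $\Gamma$, so their union $\Gamma$ is Polish.

(2) The stars $U[\varepsilon]$ with $U$ clopen and the sets $G\times(a,b)$ with $G\subseteq E$ clopen and $0<a<b<1$ form a base. Each is the cozero set of a continuous function which is piecewise linear along the edges. Their boundaries lie in the zero-dimensional spaces $E\times\{\varepsilon,1-\varepsilon\}$ and $E\times\{a,b\}$.

(3) The space $E$ is paracompact, being homeomorphic to a closed subspace of $\Gamma$. As $\dim E=0$, its open covers are refined by clopen partitions. Hence each open cover of $E\times[a,b]$ is refined by a family of sets $G\times J$, where $G$ runs through a clopen partition of $E$ and, for each $G$, the sets $J$ form a finite open cover of $[a,b]$ with no triple intersections. So $\dim(E\times[a,b])\leq 1$. Now apply the countable closed sum theorem \cite[7.2.1]{Eng}.
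\end{proof}

\begin{lemma}\label{paths}
Suppose $g:V\to X$ is a quotient map which is constant along paths and satisfies $g\partial_0=g\partial_1$. Extend it to $\bar g:\Gamma\to X$ by $\bar g\langle e,t\rangle=g\partial_0(e)$. Then $\bar g$ is a quotient map which is constant along paths.
\end{lemma}

\begin{proof}
The open sets $V[1/2]$ and $E\times(0,1)$ cover $\Gamma$. On the first, $\bar g=gr$, where $r$ moves each point to the nearer end of its edge. This $r$ is continuous since $r^{-1}(U)=U[1/2]$. On the second, $\bar g=gr'$ with $r'(e,t)=\partial_0(e)$. Thus $\bar g$ is continuous. Moreover, for each path $\gamma$ the function $\bar g\gamma$ is locally constant and hence constant. Finally, a map is quotient if its restriction to some subspace is quotient.
\end{proof}

For a map $f:Z\to X$, let
\[R_f=\{(z,z')\in Z\times Z\mid f(z)=f(z')\},\qquad \Gamma_f=\Gamma(Z,R_f),\]
where $\partial_0,\partial_1$ are the projections. We write the points of $\Gamma_f$ as $\langle z,z',t\rangle$.

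\begin{proposition}\label{fiberwise}
If $f:Z\to X$ is quotient and all paths in $Z$ are constant, then $\bar f:\Gamma_f\to X$ realizes $X$. If $f$ is open, so is $\bar f$. If $f$ is perfect, so are $\bar f$ and the natural map $R_f\times I\to X$.
\end{proposition}

\begin{proof}
Any two vertices in a fiber of $\bar f$ are joined by an edge, so the first claim follows from Lemma \ref{paths}. The map $\bar f$ sends $U[\varepsilon]$ onto $f(U)$ and $((U\times U')\cap R_f)\times(a,b)$ onto $f(U)\cap f(U')$. This proves the second claim.

Let $f$ be perfect. Then $R_f\to X$ is perfect, being the restriction of $f\times f$ to the preimage of the diagonal. Hence so is $R_f\times I\to X$. This map factors through the surjection $R_f\times I\to\Gamma_f$, so $\bar f$ is closed and has compact fibers. Its domain is Hausdorff by Lemma \ref{graph}.
\end{proof}

\section{Realizing Tychonoff spaces by open perfect maps}

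An open perfect image of a zero-dimensional space is zero-dimensional, so Theorem \ref{main} cannot come from applying Proposition \ref{fiberwise} to a single zero-dimensional $Z$. We use instead an increasing family of zero-dimensional spaces $Z_t$ and let $t$ grow along the edges. Each $Z_t$ is a version of the classical coding of points by a family of two-element closed covers.

Let $X$ be Tychonoff. Call a family $(h_i)_{i\in J}$ of maps $X\to\R$ \textit{admissible} if for every open $U\subseteq X$ and $x\in U$ there is an $i$ with
\[h_i(x)>2\quad\text{and}\quad h_i<-2\text{ on }X\setminus U.\]
There is an admissible family with $|J|\leq w(X)+\aleph_0$. To obtain it, fix a base of cardinality $w(X)$. For each pair $B,B'$ of its members, choose a map $h$ with $h>2$ on $B$ and $h<-2$ off $B'$, whenever one exists.

Given an admissible family, let $D=\{-1,1\}^J$ and
\[Z_t=\{(x,\sigma)\in X\times D\mid \sigma_ih_i(x)\leq t\text{ for all }i\in J\},\qquad 0\leq t\leq 2.\]
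Put $Z=Z_2$ and let $f:Z\to X$ be the projection.

\begin{lemma}\label{cover}
\begin{enumerate}
\item Each $Z_t$ is closed in $X\times D$, and $f|_{Z_t}$ is a perfect map onto $X$.
\item The projection $Z\to D$ is an embedding. In particular, $Z$ is zero-dimensional.
\item If $0\leq t<s\leq 2$, $z\in Z_t$, and $G$ is a neighborhood of $z$ in $Z$, then $f(G\cap Z_s)$ is a neighborhood of $f(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The defining conditions are closed and $D$ is compact. For any $x$ the signs can be chosen so that $\sigma_ih_i(x)\leq 0$ for all $i$.

(2) Let $(x,\sigma)\in Z$ and let $U$ be an open neighborhood of $x$. Choose $i$ as in the definition of admissibility. Since $h_i(x)>2$, we have $\sigma_i=-1$. Any $(x',\sigma')\in Z$ with $\sigma'_i=-1$ satisfies $h_i(x')\geq -2$, so $x'\in U$. Thus the topology of $Z$ is induced by the projection to $D$. As $Z$ is $T_1$, this projection is an embedding.

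(3) Let $z=(x,\sigma)$. By (2), we may assume that $G$ consists of all $(x',\sigma')\in Z$ with $\sigma'|_S=\sigma|_S$, for some finite $S\subseteq J$. The set
\[U=\{x'\in X\mid \sigma_ih_i(x')<s\text{ for all }i\in S\}\]
is an open neighborhood of $x$. Given $x'\in U$, extend $\sigma|_S$ to $\sigma'\in D$ so that $\sigma'_ih_i(x')\leq 0$ for $i\notin S$. Then $(x',\sigma')\in G\cap Z_s$.
\end{proof}

Now define
\begin{align*}
T&=\{(z,z',t)\in R_f\times I\mid z\in Z_{1+t},\ z'\in Z_t\},\\
Y&=\{\langle z,z',t\rangle\mid (z,z',t)\in T\}\subseteq\Gamma_f,
\end{align*}
and let $q=\bar f|_Y$. The vertices lying in $Y$ are exactly the points of $Z_1$. Since the sets $Z_t$ increase with $t$,
\begin{equation}\label{forward}
(z,z',t)\in T\text{ and }t\leq s\leq 1\quad\Longrightarrow\quad(z,z',s)\in T.
\end{equation}

\begin{proposition}\label{construction}
The map $q:Y\to X$ is open and perfect, and it realizes $X$. The space $Y$ is Tychonoff, $\ind Y\leq 1$, and $w(Y)\leq|J|+\aleph_0$. If $X$ is paracompact and $\dim R_f=0$, then $\dim Y\leq 1$.
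\end{proposition}

\begin{proof}
The spaces $Z$ and $R_f$ embed in $D$ and $D^2$. By Lemma \ref{graph}(2), the second sentence holds for $\Gamma_f$ and hence for its subspace $Y$.

The set $T$ is closed in $R_f\times I$, since it is defined by non-strict inequalities between continuous functions. Thus $T\to X$ is perfect by Proposition \ref{fiberwise}. This map is onto and factors through the surjection $T\to Y$. Therefore $q$ is perfect and onto, and in particular quotient.

By Proposition \ref{fiberwise}, $q$ is constant along paths. Fix $x\in X$ and $z_0\in Z_0\cap f^{-1}(x)$. By \eqref{forward}, each point of $q^{-1}(x)$ is joined within $q^{-1}(x)$ to a vertex $z\in Z_1$. Then $(z,z_0,0)\in T$, so the whole edge from $z$ to $z_0$ lies in $q^{-1}(x)$. Hence $q^{-1}(x)$ is path connected, and $q$ realizes $X$.

To see that $q$ is open, let $O\subseteq Y$ be open and $y\in O$. We can write $y=\langle z,z',t\rangle$ with $(z,z',t)\in T$ and $t<1$; for a vertex, take $t=0$ and $z'\in Z_0$. By \eqref{forward} and continuity, there is $s\in(t,1)$ with $\langle z,z',s\rangle\in O$. Choose neighborhoods $G$ of $z$ and $G'$ of $z'$ in $Z$ such that $\langle w,w',s\rangle\in O$ whenever $w\in G$, $w'\in G'$, and $(w,w',s)\in T$. Then
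\[q(O)\supseteq f(G\cap Z_{1+s})\cap f(G'\cap Z_s).\]
Since $z\in Z_{1+t}$ and $z'\in Z_t$, Lemma \ref{cover}(3) shows that the right side is a neighborhood of $q(y)$.

Finally, let $X$ be paracompact and $\dim R_f=0$. The perfect preimages $\Gamma_f$ and $R_f$ of $X$ are paracompact. We have $\dim Z=0$, because $Z$ is the closed diagonal of $R_f$. By Lemma \ref{graph}(3), $\dim\Gamma_f\leq 1$, so it suffices to show that $Y$ is closed in $\Gamma_f$. Given $y\in\Gamma_f\setminus Y$, put $x=\bar f(y)$. Take disjoint open sets $O\ni y$ and $O'\supseteq q^{-1}(x)$, which exist since $q^{-1}(x)$ is compact. As $q$ is closed, $q^{-1}(U)\subseteq O'$ for some neighborhood $U$ of $x$. Then $O\cap\bar f^{-1}(U)$ is a neighborhood of $y$ missing $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is finite, take $Y=X$. Otherwise apply Proposition \ref{construction} to an admissible family with $|J|\leq w(X)$. Open surjections do not raise weight, so $w(Y)=w(X)$. If $X$ is Lindel\"of, then $X$ is paracompact and $R_f$ is a zero-dimensional Lindel\"of space. Thus $\dim R_f=0$ \cite[6.2.7]{Eng} and $\dim Y\leq 1$.

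For a metric space $(X,d)$ we choose the family more carefully. Let $\bigcup_{m\in\N}\B_m$ be a base in which each $\B_m$ is a discrete family of nonempty sets, and put
\[h_{m,n,B}(x)=n\,d(x,X\setminus B)-3\qquad(m,n\in\N,\ B\in\B_m),\]
where $d(x,\emptyset)=1$. This family is admissible and has cardinality at most $w(X)$. If $(x,\sigma)\in Z$ and $x\notin B$, then $\sigma_{m,n,B}=1$. Hence, for fixed $m$ and $n$, the function $(x,\sigma)\mapsto(\sigma_{m,n,B})_{B\in\B_m}$ is locally constant on $Z$. By Lemma \ref{cover}(2), these functions embed $Z$ in a countable product of discrete spaces. It follows that $Z$ and $R_f$ are metrizable and of covering dimension zero \cite[Section 7.3]{Eng}. So $Y$ is metrizable by Lemma \ref{graph}(1), and $\dim Y\leq 1$.

If $X$ is also separable, so is $Y$. By the Menger--N\"obeling theorem \cite[1.11.4]{EngDim}, a separable metrizable space of dimension at most one embeds in $\R^3$.
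\end{proof}

Corollary \ref{maincor} follows, since a perfect preimage of a compact space is compact and a decomposition is continuous exactly when its quotient map is open and closed.

\begin{proposition}\label{plane}
The complete graph $K_5$ is not the path-component space of any subset of $\R^2$.
\end{proposition}

\begin{proof}
Suppose $Y\subseteq\R^2$ and $q:Y\to K_5$ realizes $K_5$. Give each closed edge $e$ a connected open neighborhood $U_e$, so that disjoint edges have disjoint neighborhoods. The restriction of $q$ over $U_e$ is a quotient map with connected fibers, so $A_e=q^{-1}(U_e)$ is connected. The open set
\[O_e=\{p\in\R^2\mid d(p,A_e)<d(p,Y\setminus A_e)\}\]
contains $A_e$, and $O_e\cap O_{e'}=\emptyset$ whenever $e\cap e'=\emptyset$. Choose a point of $Y$ over each vertex. The points over the ends of $e$ lie in one component of $O_e$, so they are joined by a path in $O_e$. These paths define a map $K_5\to\R^2$ under which disjoint edges have disjoint images. By the van Kampen--Flores theorem \cite[Section 5.1]{Mat}, there is no such map.
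\end{proof}

We turn to functoriality. Let $\mathbf{Tych}$ denote the category of Tychonoff spaces.

\begin{theorem}\label{functor}
There is a functor $\Phi:\mathbf{Tych}\to\mathbf{Tych}$ together with natural open perfect maps $\Phi(X)\to X$ realizing $X$. It satisfies $\ind\Phi(X)\leq 1$ for all $X$ and $\dim\Phi(X)\leq 1$ for paracompact $X$.
\end{theorem}

\begin{proof}
Let $\Phi(X)$ be the space $Y$ built from the family of all maps $X\to\R$. A map $\varphi:X\to X'$ induces $\varphi_*(x,\sigma)=(\varphi(x),(\sigma_{h\varphi})_{h})$, where $h$ runs through the maps $X'\to\R$. This sends each $Z_t$ into the corresponding set for $X'$. Put $\Phi(\varphi)\langle z,z',t\rangle=\langle\varphi_*z,\varphi_*z',t\rangle$. This function is continuous, since it is continuous on the open edges and preimages of stars are stars. Functoriality and naturality are immediate from the formulas.

It remains to show that $\dim R_f=0$ for paracompact $X$. Regard $R_f$ as a closed subset of $X\times D^2$ and let $\mathcal U$ be an open cover of it. By compactness of $D^2$ and paracompactness of $X$, there are a locally finite open cover $(U_\alpha)$ of $X$ and finite clopen partitions $\mathcal P_\alpha$ of $D^2$ such that the sets $(U_\alpha\times C)\cap R_f$, $C\in\mathcal P_\alpha$, refine $\mathcal U$. Take a closed cover $(F_\alpha)$ with $F_\alpha\subseteq U_\alpha$, and maps $h_\alpha$ equal to $3$ on $F_\alpha$ and to $-3$ off $U_\alpha$. The sets
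\[\{(x,\sigma,\sigma')\in R_f\mid\sigma_{h_\alpha}=-1,\ (\sigma,\sigma')\in C\},\qquad C\in\mathcal P_\alpha,\]
form a locally finite clopen cover refining $\mathcal U$. Well-order them and remove from each the union of its predecessors. The result is a clopen partition refining $\mathcal U$.
\end{proof}

We do not know whether $\dim Y\leq 1$ and $w(Y)=w(X)$ can be achieved together for every paracompact $X$. However, no functorial realization by perfect maps preserves weight, by the following observation.

\begin{proposition}\label{nofunctor}
If $\Psi:\mathbf{Tych}\to\mathbf{Tych}$ is a functor and $\pi_0\circ\Psi$ is naturally isomorphic to the identity, then $\Psi(S^1)$ is not compact metrizable.
\end{proposition}

\begin{proof}
Suppose it is. Then its homeomorphism group is separable in the compact-open topology. Rosendal and Solecki \cite{RS} proved that every homomorphism from $\operatorname{Homeo}(S^1)$ to a separable topological group is continuous. Let $r_\theta$ be the rotation by $\theta$ and $y\in\Psi(S^1)$. It follows that $\theta\mapsto\Psi(r_\theta)(y)$ is continuous. By naturality, its image meets every path component of $\Psi(S^1)$, a contradiction.
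\end{proof}

\section{Realizing spaces with weaker separation properties}

In this section we apply Proposition \ref{fiberwise} to suitable maps $f$. Maps of this kind are classical (see for instance Nagami \cite{Nagami} for open maps). We give the constructions in order to keep track of the weight.

\begin{lemma}\label{opencover}
If $\kappa$ is infinite, $w(X)\leq\kappa$, and $|X|\leq 2^\kappa$, then $X$ is an open image of a zero-dimensional space of weight at most $\kappa$.
\end{lemma}

\begin{proof}
Fix a base $\B$ with $|\B|\leq\kappa$. For $\sigma\in\{0,1\}^{\B\times\N}$, let $X_\sigma$ be the set of those $x\in X$ such that, for all $B\in\B$,
\[x\in B\iff\sigma(B,n)=1\text{ for some }n.\]
Let $S=\{\sigma\mid X_\sigma\neq\emptyset\}$. The cosets of the subgroup of finitely supported elements partition the cube $C=\{0,1\}^\kappa$ into $2^\kappa$ dense sets. So for each $\sigma\in S$ there is a function $f(\sigma,\cdot):C\to X_\sigma$ which takes every value in $X_\sigma$ on a dense set. The resulting function $f:S\times C\to X$ is continuous, since $f^{-1}(B)$ is defined by the open condition that $\sigma(B,n)=1$ for some $n$.

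Let $O\subseteq S$ be given by prescribing finitely many coordinates, and let $G\subseteq C$ be open and nonempty. Let $U$ be the intersection of those $B$ for which some coordinate $(B,n)$ is prescribed to be $1$, with $U=X$ if there are none. Clearly $f(O\times G)\subseteq U$. Given $x\in U$, fill in each remaining coordinate $(B,n)$ with $1$ if $x\in B$ and with $0$ otherwise. This gives $\sigma\in O$ with $x\in X_\sigma$, so $x\in f(O\times G)$. Thus $f$ is open and onto.
\end{proof}

\begin{lemma}\label{perfectcover}
A Hausdorff space $X$ is a perfect image of a space $Z$ with $w(Z)\leq w(X)+\aleph_0$ in which all paths are constant. If $X$ is regular, $Z$ can be taken zero-dimensional.
\end{lemma}

\begin{proof}
Fix a base $\B$ of cardinality $w(X)$. Let $Z$ consist of those $(x,\sigma)\in X\times\{0,1\}^{\B}$ such that $x\in\overline B$ whenever $\sigma_B=1$ and $x\notin B$ whenever $\sigma_B=0$. This set is closed and projects onto $X$, so $Z\to X$ is perfect. If $(x,\sigma)\in Z$ and $x\in B$, then $\sigma_B=1$, and each $(x',\sigma')\in Z$ with $\sigma'_B=1$ has $x'\in\overline B$. Hence the projection $Z\to\{0,1\}^{\B}$ is injective when $X$ is Hausdorff and is an embedding when $X$ is regular.
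\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Sufficiency in (1)--(3) follows from the two lemmas above, Proposition \ref{fiberwise}, and Lemma \ref{graph}. In (4) it follows from Theorem \ref{main}.

For necessity, note that $|X|\leq|Y|\leq 2^\kappa$. Neither open nor perfect surjections raise weight, and perfect surjections preserve the Hausdorff and regularity axioms \cite[3.7.19, 3.7.20]{Eng}. It remains to recall why an open perfect image $X=q(Y)$ of a Tychonoff space is Tychonoff. Let $F\subseteq X$ be closed and $q(y)\notin F$. Choose a map $u:Y\to I$ with $u(y)=1$ and $u=0$ on $q^{-1}(F)$. The function $x\mapsto\max u(q^{-1}(x))$ is lower semicontinuous because $q$ is open, and upper semicontinuous because $q$ is closed. It separates $q(y)$ from $F$.
\end{proof}

\section{Realizing quotients of Polish and compact spaces}

When $X$ is a non-Hausdorff quotient of a compact Hausdorff space, the edges that we need do not form a compact family, and their limits may create unwanted paths. We destroy those paths by the classical condensation of singularities of $\sin(1/x)$. To control dimension we use Marde\v{s}i\'c's factorization theorem \cite{Mar}: a map $K\to K'$ of compact Hausdorff spaces factors through a compact Hausdorff space $W$ with $\dim W\leq\dim K$ and $w(W)\leq w(K')$.

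\begin{lemma}\label{compact}
Let $B$ be a zero-dimensional compact space and $\Delta$ a set of maps $B\to I$. Suppose that
\[P=\{b\in B\mid\delta(b)>0\text{ for all }\delta\in\Delta\}\]
is metrizable and $\dim P=0$. Let $a:P\times I\to Z$ be a map onto a compact Hausdorff space, and let $\A=\{a(p,\cdot)\mid p\in P\}$. Then $Z/\A\cong\pi_0(Y)$ for a compact Hausdorff space $Y$ with $\dim Y\leq 1$ and $w(Y)\leq w(B)+w(Z)+|\Delta|+\aleph_0$.
\end{lemma}

\begin{proof}
Let $\kappa$ denote the stated bound on the weight and $g:Z\to Z/\A$ the quotient map. Choose a set $H$ of at most $\kappa$ maps $Z\to I$ which separates points. Let $W_0$ be the closure of the image of the map
\begin{gather*}
\iota:P\times I\to B\times I\times Z\times[-1,1]^{\Delta\times H\times\mathbb Q},\\
\iota(p,t)=\Big(p,\ t,\ a(p,t),\ \Big(\sin\frac{1}{\delta(p)+|h(a(p,t))-r|}\Big)_{\delta,h,r}\Big).
\end{gather*}
By continuity, every $(b,t,z,u)\in W_0$ has the following two properties:
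\begin{enumerate}
\item[(i)] if $b\in P$, then $z=a(b,t)$;
\item[(ii)] $u_{\delta,h,r}=\sin\big(1/(\delta(b)+|h(z)-r|)\big)$ whenever the denominator is nonzero.
\end{enumerate}

We claim that $g\zeta$ is constant for every path $s\mapsto(b(s),t(s),\zeta(s),u(s))$ in $W_0$. Since $B$ is zero-dimensional, $b(s)$ has a constant value $b$. If $b\in P$, the claim follows from (i). If $b\notin P$, choose $\delta\in\Delta$ with $\delta(b)=0$; we show that $\zeta$ itself is constant. Otherwise there are $h\in H$ and a rational $r$ strictly between two values of $h\zeta$. The set $\{s\mid h\zeta(s)=r\}$ is closed, nonempty, and proper, so it has a boundary point $s_0$ in $I$. On each connected neighborhood of $s_0$, the function $|h\zeta-r|$ takes all sufficiently small positive values. By (ii), $u_{\delta,h,r}$ takes both values $1$ and $-1$ there. This contradicts continuity at $s_0$ and proves the claim.

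We have $\dim\beta(P\times I)=\dim(P\times I)\leq 1$ \cite[7.1.17]{Eng}. Apply the factorization theorem to the \v{C}ech--Stone extension of $\iota$. We obtain a factorization $P\times I\to W\to W_0$ of $\iota$, where $W$ is compact Hausdorff, $\dim W\leq 1$, and $w(W)\leq\kappa$. Let $\rho:W\to Z$ be the resulting map. It is onto, each path in $\A$ lifts through it, and $g\rho$ is a quotient map which is constant along paths.

By Lemma \ref{cover}, applied to the compact space $R_\rho\subseteq W\times W$, there is a surjection $(\partial_0,\partial_1):E\to R_\rho$ with $E$ compact, zero-dimensional, and of weight at most $\kappa$. Put $Y=\Gamma(W,E)$. By Lemma \ref{graph}, $Y$ is compact Hausdorff with $\dim Y\leq 1$, and $w(Y)\leq\kappa$. By Lemma \ref{paths}, $g\rho$ extends to a quotient map $q:Y\to Z/\A$ which is constant along paths.

Any two points of $\rho^{-1}(z)$ are joined by an edge, so $\rho^{-1}(z)$ lies in a single path component $c(z)$ of $Y$. The function $c$ is constant along each path in $\A$, because these paths lift to $W$. Hence $c$ is constant on the fibers of $g$. Since every point of $Y$ is joined to a point of $W$, the fibers of $q$ are path connected. Thus $q$ realizes $Z/\A$.
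\end{proof}

Recall that a nonempty subset of a Polish space is \textit{analytic} if it is a continuous image of $\N^\N$, and that Polish spaces are themselves analytic \cite{Kechris}.

\begin{proof}[Proof of Theorem \ref{classes}]
Necessity in (1) is trivial. If $Y$ is Polish, the relation of being joined by a path is a continuous image of the Polish space $C(I,Y)$, and $\pi_0(Y)=Y/C(I,Y)$. This gives necessity in (2) and (3).

Let $M\to X$ be a quotient map with $M$ separable metrizable. By Lemma \ref{cover}, some closed zero-dimensional set $Z\subseteq M\times\{-1,1\}^\N$ maps perfectly onto $M$. The composition $g:Z\to X$ is quotient. For (1), take $Y=\Gamma_g$ and apply Proposition \ref{fiberwise}. In case (2), $Z$ is Polish and $R_g$ is analytic, being a continuous preimage of an analytic set. Choose a surjection $(\partial_0,\partial_1):\N^\N\to R_g$ and let $Y=\Gamma(Z,\N^\N)$. This space is Polish by Lemma \ref{graph}. The fibers of $\bar g$ are path connected, so $\bar g$ realizes $X$ by Lemma \ref{paths}.

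For (3), we may assume that $\A$ contains the constant paths. Let $B$ be the Cantor set and $Q\subset B$ a countable dense set. Then $P=B\setminus Q$ is homeomorphic to $\N^\N$, so there is a map of $P$ onto $\A$. It defines a surjection $a:P\times I\to Z$. Apply Lemma \ref{compact} with $\Delta=\{d(\cdot,b)\mid b\in Q\}$.

In all three cases $Y$ is separable metrizable and of dimension at most one, so it embeds in $\R^3$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item A $T_1$-space is the path-component space of a compact metrizable space if and only if it is the quotient of a compact metrizable space by an analytic equivalence relation with path-connected classes.
\item If a path-connected Polish group $G$ acts continuously on a compact metrizable space $Z$, then the orbit space is the path-component space of a compact subset of $\R^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
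In (1), necessity is clear. Conversely, let $\A$ consist of the paths $\alpha$ such that $\alpha(t)$ is equivalent to $\alpha(0)$ for all rational $t\in I$. This set is analytic. The classes are closed, so $\A$ is exactly the set of paths which stay in one class, and Theorem \ref{classes}(3) applies. In (2), use the paths $t\mapsto\gamma(t)z$ with $(\gamma,z)\in C(I,G)\times Z$.
\end{proof}

\begin{example}\label{continua}
Connected classes are not enough. Let $B$, $Q$, and $P$ be as in the proof of Theorem \ref{classes}, and let $L$ be a metric continuum which is not path connected. Form $X$ from $B\times L$ by collapsing each $\{p\}\times L$, $p\in P$, to a point. The equivalence relation is Borel, and its classes are continua or points.

Suppose $q:Y\to X$ realizes $X$ with $Y$ compact metrizable, and let $\pi:Y\to B$ be the induced map. On $\pi^{-1}(Q)$ write $q=(\pi,\varphi)$, where $\varphi$ takes values in $L$. For compact $S\subseteq Q$, the closed saturated set $S\times L$ embeds in $X$. Hence $\varphi$ is sequentially continuous, and so continuous. By Kuratowski's extension theorem \cite[3.8]{Kechris}, it extends to a map $\varphi:G\to L$ on a $G_\delta$-set $G\subseteq Y$.

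The set $\pi(Y\setminus G)$ is a $\sigma$-compact subset of $P$, and $P$ is not $\sigma$-compact. So $\pi^{-1}(p)\subseteq G$ for some $p\in P$. Take $b_n\in Q$ converging to $p$. Given $\ell\in L$, choose $y_n\in q^{-1}(b_n,\ell)$. A cluster point $y$ of this sequence lies in $\pi^{-1}(p)$ and satisfies $\varphi(y)=\ell$. Thus $\varphi$ maps the path component $\pi^{-1}(p)$ onto $L$, a contradiction.
\end{example}

The use of \v{C}ech--Stone compactifications and measurable cardinals in the next proof has a precedent in Prze\'zdziecki's work \cite{Prz} on fundamental groups of compact spaces. Recall that an uncountable measurable cardinal exists if and only if some set carries a countably complete free ultrafilter, and that no set of cardinality $2^{\aleph_0}$ carries one.

\begin{proof}[Proof of Theorem \ref{measurable}]
Assume (2). The map $q_Y$ always has path-connected fibers. Conversely, let $Z\to X$ be a quotient map with path-connected fibers, where $Z$ is compact Hausdorff. Then $X\cong Z/\A$, where $\A$ is the set of paths lying in fibers. Let $P$ be $\A$ with the discrete topology, let $B=\beta P$, and let $\Delta$ consist of all maps $B\to I$ which are positive on $P$. A free ultrafilter $b$ on $P$ is not countably complete, so $P$ has a partition into sets $P_1,P_2,\dots$ none of which belongs to $b$. The function equal to $1/n$ on $P_n$ extends to a member of $\Delta$ vanishing at $b$. Thus Lemma \ref{compact} applies to the evaluation map $P\times I\to Z$, and (1) holds.

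Now let $b$ be a countably complete free ultrafilter on a discrete space $P$. For $A\subseteq P$ write $A^*=\overline A\setminus A$, with the closure taken in $\beta P$. Form $X$ from $\beta P\times I$ by collapsing each $\{p\}\times I$, $p\in P$, to a point $p$. Then $P^*\times I$ is a closed subspace of $X$. Suppose $q:Y\to X$ realizes $X$ with $Y$ compact Hausdorff. Let $\pi:Y\to\beta P$ be the induced map. By Tietze's theorem, the second coordinate of $q$ on $\pi^{-1}(P^*)$ extends to a map $\varphi:Y\to I$.

Let $A$ be the set of $p\in P$ such that $\varphi\leq 2/3$ on $q^{-1}(p)$. The set $A\cup(A^*\times[0,2/3])$ is closed in $X$, because its preimage in $Y$ is $\pi^{-1}(\overline A)\cap\varphi^{-1}([0,2/3])$. Its preimage in $\beta P\times I$ is therefore closed. That preimage contains $A\times I$ and hence $\overline A\times I$, so $A^*=\emptyset$ and $A$ is finite. Likewise, only finitely many $p\in P$ have $\varphi\geq 1/3$ on $q^{-1}(p)$. For each remaining $p$, choose a path $\gamma_p$ in $q^{-1}(p)$ with $\varphi\gamma_p(0)<1/3$ and $\varphi\gamma_p(1)>2/3$.

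Let $\gamma(t)$ be the limit of $\gamma_p(t)$ along $b$. For each map $h:Y\to I$, the function $p\mapsto h\gamma_p$ is constant on a member of $b$, since $|C(I,I)|=2^{\aleph_0}$. So each $h\gamma$ is continuous, and therefore $\gamma$ is a path. It lies in $\pi^{-1}(b)$ and satisfies $\varphi\gamma(0)\leq 1/3$ and $\varphi\gamma(1)\geq 2/3$. Hence $q\gamma$ is not constant. This contradiction shows that (1) fails.
\end{proof}

\section{Application to fundamental groups with the quotient topology}

We give $\pi_1(X,x_0)$ the topology of the path-component space of the loop space $\Omega(X,x_0)$, where the latter has the compact-open topology. Translations in this group are continuous. If $X$ is a compact metric space of dimension at most one, then $\pi_1(X,x_0)$ injects continuously into an inverse limit of discrete groups \cite{EK,BF}, so it is Hausdorff and totally disconnected.

For a compact metrizable space $Y$, let $\Sigma Y_+$ be the one-point compactification of $Y\times\R$, based at infinity. Brazas \cite{Brazas} proved that if $\pi_0(Y)$ is Hausdorff, then $\pi_1(\Sigma Y_+)$ is the free Markov topological group $F_M(\pi_0(Y))$. In \cite{BB} this is used to realize $F_M([0,1]^n)$ in $\R^{2n+1}$. Theorem \ref{main} removes the dependence on the dimension.

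\begin{corollary}
For each compact metrizable space $X$ there is a path-connected compact set $K\subset\R^4$ with $\dim K\leq 2$ and $\pi_1(K)\cong F_M(X)$ as topological groups. If $X$ is not totally disconnected, the bound $2$ cannot be lowered.
\end{corollary}

\begin{proof}
Take $Y\subset\R^3$ from Corollary \ref{maincor} and let $K=\Sigma Y_+$. Then $\dim K\leq 2$. As $Y\times\R$ is a closed proper subset of $\R^4$, the space $K$ is a proper subset of $S^4$ and so embeds in $\R^4$. The last statement holds because $X$ embeds in $F_M(X)$.
\end{proof}

We finish with Theorem \ref{earring}, whose proof is independent of the preceding sections. It uses powers of commutators, as Fabel \cite{Fabel} did to show that multiplication in this group is discontinuous. The failure of regularity is analogous to that found by Schr\"oder \cite{Sch} for the sequential topology on $\N^{\N^\N}$.

\begin{proof}[Proof of Theorem \ref{earring}]
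The Hawaiian earring is $\mathbb E=\bigcup_{n\geq 1}C_n$, where $C_n$ is the circle of radius $1/n$ centered at $(1/n,0)$. Its basepoint $o$ is the origin. As $\mathbb E$ is one-dimensional, $G=\pi_1(\mathbb E,o)$ is Hausdorff. Let $a_i$ and $b_i$ be loops running once around $C_{2i-1}$ and $C_{2i}$ respectively, and let
\[c(i,k,n)=(a_ib_ka_i^{-1}b_k^{-1})^n,\]
with equal time given to each of the $4n$ factors.

Let $S$ be the space of integer sequences $\mathbf k=(1=k_0<k_1<\cdots)$ with the product topology. For $\mathbf k\in S$, let $\gamma_{\mathbf k}$ traverse $c(i,k_i,k_{i-1})$ on $[1-2^{1-i},1-2^{-i}]$ for each $i\geq 1$, and put $\gamma_{\mathbf k}(1)=o$. The $i$-th piece stays within distance $2/i$ of $o$. Hence $\gamma_{\mathbf k}$ is a loop, and it depends continuously on $\mathbf k$. We show that
\[F=\{[\gamma_{\mathbf k}]\mid\mathbf k\in S\}\]
is a closed set which omits the identity $1$ but meets the closure of every neighborhood of $1$.

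Let $r$ be the retraction of $\mathbb E$ onto $C_{2i-1}\cup C_{2k_i}$ which collapses all other circles. It sends $[\gamma_{\mathbf k}]$ to the class of $c(i,k_i,k_{i-1})$. This is a reduced word with $2k_{i-1}$ letters $a_i^{\pm1}$ in a free group of rank two. In particular, $1\notin F$. Now let $\alpha$ be any loop homotopic to $\gamma_{\mathbf k}$. The finitely many components of $I\setminus\alpha^{-1}(o)$ on which $\alpha$ winds around one of these two circles spell a word representing $[r\alpha]$, one letter for each component. Consequently, $\alpha$ maps at least $2k_{i-1}$ non-overlapping closed intervals onto $C_{2i-1}$.

To see that $F$ is closed, let $\alpha_m\to\alpha$ in the metrizable space $\Omega(\mathbb E,o)$, with $[\alpha_m]=[\gamma_{\mathbf k^m}]$. The loops $\alpha_m$ are equicontinuous. By the previous paragraph, for each $i$ the numbers $k^m_{i-1}$ are bounded independently of $m$. Passing to a subsequence, we may assume that $\mathbf k^m$ converges to some $\mathbf k\in S$. Then $[\alpha_m]$ converges to both $[\alpha]$ and $[\gamma_{\mathbf k}]$. Since $G$ is Hausdorff, $[\alpha]=[\gamma_{\mathbf k}]\in F$. Thus the preimage of $F$ in $\Omega(\mathbb E,o)$ is closed, and so is $F$.

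Finally, let $V$ be an open neighborhood of $1$. Starting with $k_0=1$ and $g_0=1$, we choose $k_i>k_{i-1}$ recursively so that
\[g_i=g_{i-1}\,[c(i,k_i,k_{i-1})]\in V.\]
This is possible because $g_{i-1}\in V$, translations are continuous, and the loops $c(i,k,k_{i-1})$ converge uniformly to a null-homotopic loop as $k\to\infty$. The element $g_i$ is represented by the loop which follows $\gamma_{\mathbf k}$ until time $1-2^{-i}$ and then rests at $o$. These loops converge uniformly to $\gamma_{\mathbf k}$, so $[\gamma_{\mathbf k}]\in\overline V\cap F$. Hence $G$ is not regular.
\end{proof}

\end{document}
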